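\documentclass[11pt]{amsart}

\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ot}{\otimes}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hfg}{\textup{\textbf{(hfg)}}}
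\newcommand{\fg}{\textup{\textbf{(fg)}}}

\begin{document}

\title[Lifting finite generation of cohomology rings]
{A short proof of the lifting theorem \\ for finite generation of cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite dimensional complex Hopf algebra $A$ defined over a number field has reductions $A'$ over finite fields. Nguyen, Wang and Witherspoon proved that finite generation of cohomology passes from $A'$ to $A$ when two infinite families of Tor groups vanish.

We derive their theorem from one long exact sequence and Nakayama's lemma. The proof requires the vanishing of only one of these Tor groups, and it applies equally to Hochschild cohomology. No Tor hypothesis is needed if infinitely many reductions satisfy the finite generation condition with a common bound on the degrees of the ring generators. Similar arguments recover the results of the same authors on filtered algebras and on coefficients in a module algebra.
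\end{abstract}

\maketitle

\section{Introduction}

Finite generation of cohomology is classical for finite groups \cite{Ev}. It was later established for small quantum groups by Ginzburg and Kumar \cite{GK} and for finite group schemes by Friedlander and Suslin \cite{FS}. Theorems of this kind allow one to read homological properties of modules from their support varieties (see e.g., \cite{EHSST}). For a finite dimensional algebra $A$ over a field $k$, the relevant condition is the following.

\vspace{0.5em}
\begin{itemize}
\item[\fg:] Every finite dimensional $A$-bimodule $M$ has Hochschild cohomology $\HH^*(A,M)$ noetherian over $\HH^*(A)$.
\end{itemize}
\vspace{0.5em}

\noindent
When $A$ is a Hopf algebra, there is a parallel condition on its cohomology ring.

\vspace{0.5em}
\begin{itemize}
\item[\hfg:] Every finite dimensional $A$-module $M$ has cohomology $\coh^*(A,M)$ noetherian over $\coh^*(A,k)$.
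\end{itemize}
\vspace{0.5em}

\noindent
A conjecture of Etingof and Ostrik \cite[Conjecture 2.18]{EO} predicts that \hfg\ always holds.

Nguyen, Wang and Witherspoon \cite{NWW} related the characteristic zero case of this problem to the case of finite fields. Suppose that a finite dimensional complex Hopf algebra $A$ is defined over a number field $K$. Then $A\cong B\ot_{\cR}\mathbb C$ for a Hopf order $B$ over a ring $\cR=\mathcal O_K[1/d]$. Let $F=\cR/\fm$ for a maximal ideal $\fm$, and let $A'=B\ot_{\cR}F$. Their lifting theorem \cite[Theorem 5.5]{NWW} says that \emph{$A$ satisfies \hfg\ if $A'$ does, provided that}
\begin{equation}\label{eq:NWW}
\Tor_1^{\cR}(\coh^n(B,\cR),F)=0=\Tor_1^{\cR}(\coh^n(B,W),F)\qquad\text{for all } n\ge 0.
\end{equation}
Here $W\subset B$ is a lattice spanning the radical of $A$. The hypothesis \eqref{eq:NWW} was added in a corrigendum, and we always cite version 3 of the arXiv text, which incorporates it.

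The proof given there, which is the only one we know of, has several stages. The field $K$ is first enlarged, using the invariance of \hfg\ under field extension \cite[Lemma 3.1]{NWW}. A K\"unneth spectral sequence and \eqref{eq:NWW} then identify $\coh^*(B,\cR)\ot_{\cR}F$ and $\coh^*(B,W)\ot_{\cR}F$ with cohomology of $A'$. The return to characteristic zero rests on adic completions and their associated graded rings \cite[Lemma 5.3]{NWW}, and the return to $\mathbb C$ on Hilbert series and embeddings of fields \cite[Lemma 5.2]{NWW}. A criterion for \hfg\ in terms of the radical \cite[Proposition 3.4]{NWW} finishes the argument. \\

\noindent
\underline{{\bf Main Results:}} In Section~\ref{sec:lift} we give a direct proof of the lifting theorem (Theorem~\ref{thm:main}) and of its Hochschild version \cite[Theorem 5.6]{NWW} (Theorem~\ref{thm:HH}). The simplification is that $\coh^*(B,M)\ot_{\cR}F$ does not have to be identified. For every lattice $M$ it is a \emph{submodule} of $\coh^*(A',M\ot_{\cR}F)$, and this suffices because the latter is noetherian. Nakayama's lemma, applied in each degree, then lifts a finite set of generators. There is no spectral sequence or completion in the proof, the field $K$ is never changed, and no result of \cite{NWW} is used. We keep from that paper the construction of the order, the use of bar cochains, and the standard reduction to simple modules.

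The Tor hypothesis enters only to lift finitely many cohomology classes of $A'$, all of the same even degree. So the condition on $W$ in \eqref{eq:NWW} can be deleted, and the condition on $\cR$ is needed in a single odd degree. This gives a lifting theorem without Tor hypothesis when infinitely many primes are used (Corollary~\ref{cor:primes}). It also admits Taft orders, for which \eqref{eq:NWW} can fail by a recent computation of Wang and Witherspoon \cite{WW} (Example~\ref{ex:Taft}).

The last two sections are not needed for the lifting theorem. In Section~\ref{sec:torsion} we allow torsion of bounded exponent, and deduce the theorem on filtered algebras \cite[Theorem 4.9]{NWW} by lifting along a Rees algebra. In Section~\ref{sec:modalg} we give a short proof of the main implication of \cite[Lemma 3.3]{NWW}, on coefficients in a module algebra. We do not treat the results of \cite{NWW} on smash and crossed products.

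The tools we use are standard, and they have been used before to compare integral and modular cohomology. The link between finite generation, bounded torsion and the lifting of powers of classes was developed by Franjou and van der Kallen for reductive group schemes \cite{FvdK}, \cite[Theorem 10.5]{vdK}, and by Andersen, Castellana, Franjou, Jeanneret and Scherer for spaces \cite{ACFJS}. Our Lemmas~\ref{lem:key} and~\ref{lem:powers} are counterparts for orders of arguments of this type. The lifting of powers goes back at least to Benson and Habegger \cite{BH}. For related results on change of coefficients, see \cite[Section 6]{BBIKP} for finite flat group schemes and \cite{Mag} for noncocommutative Hopf algebras.


\section{Preliminaries}
\label{sec:prelim}

A module is called \emph{finite}, and an algebra \emph{affine}, if it is finitely generated. Given a homomorphism of commutative rings $R\to S$ and an $R$-module $X$, we write $X_S=X\ot_RS$.

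\subsection{Cohomology of orders}
\label{subsec:orders}

\begin{definition}
Let $R$ be a commutative noetherian ring. An {\bf order} (resp.\ {\bf Hopf order}) over $R$ is an $R$-algebra (resp.\ Hopf $R$-algebra) $B$ that is free of finite rank over $R$. A {\bf lattice} is a $B$-module or $B$-bimodule that is free of finite rank over $R$.
\end{definition}

Bimodules are understood to be modules over $B^e=B\ot_RB^{op}$. The Hochschild cohomology $\HH^*(B,M)$ is computed by the usual bar cochain complex
\[
C^n(B,M)=\Hom_R(B^{\ot n},M),
\]
whose differential we denote by $\delta$. If $B$ is a Hopf order and $M$ is a left module, we let $B$ act on the right of $M$ through the counit, and the same complex computes $\coh^*(B,M)=\Ext^*_B(R,M)$. The cup product
\[
(fg)(b_1\ot\cdots\ot b_{m+n})=f(b_1\ot\cdots\ot b_m)\,g(b_{m+1}\ot\cdots\ot b_{m+n})
\]
satisfies the graded Leibniz rule. It makes $\HH^*(B,M)$ a right module over $\HH^*(B)$, and $\coh^*(B,M)$ a right module over $\coh^*(B,R)$. When $R$ is a field, both of these rings are graded commutative \cite{Ger,SA}.

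Let $M$ be a lattice. Each $C^n(B,M)$ is free of finite rank over $R$, so each $\coh^n(B,M)$ is a finite $R$-module. Also $C^*(B,M)_S=C^*(B_S,M_S)$, compatibly with products. Hence
\begin{equation}\label{eq:flat}
\coh^*(B,M)_S\cong\coh^*(B_S,M_S)\qquad\text{if $S$ is flat over $R$.}
\end{equation}
If $R$ is a discrete valuation ring with uniformizer $\pi$ and residue field $F$, then multiplication by $\pi$ on $C^*(B,M)$ is injective with cokernel $C^*(B_F,M_F)$. This gives an exact sequence
\begin{equation}\label{eq:les}
\coh^n(B,M)\xrightarrow{\ \pi\ }\coh^n(B,M)\xrightarrow{\ \rho\ }\coh^n(B_F,M_F)\longrightarrow
\coh^{n+1}(B,M)\xrightarrow{\ \pi\ }\coh^{n+1}(B,M),
\end{equation}
in which the reduction map $\rho$ respects products. Everything in this paragraph holds for $\HH^*$ as well.

\subsection{Parameter degrees}
\label{subsec:param}

Let $H=\bigoplus_{n\ge0}H^n$ be a graded commutative algebra over a field, with each $H^n$ finite dimensional.

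\begin{definition}
An even integer $N>0$ is a {\bf parameter degree} of $H$ if $H$ is a finite module over the subalgebra generated by $H^N$.
\end{definition}

If $H$ is noetherian, then it has a parameter degree. Indeed, the ideal $H^{>0}$ has finitely many homogeneous generators $y_j$, and these generate $H$ as an algebra over $H^0$. Any even common multiple $N>0$ of their degrees will do, since a power of each $y_j$ then lies in $H^N$.


\section{A direct lifting argument for the finite generation conditions}
\label{sec:lift}

In this section we prove the lifting theorem. Let $\cD$ be a discrete valuation ring with uniformizer $\pi$, residue field $F$ and field of fractions $K$, and let $k$ be any field containing $K$.

\begin{lemma}\label{lem:key}
Let $B$ be a Hopf order over $\cD$ such that $B_F$ satisfies \hfg. Suppose that there are classes $z_1,\dots,z_r\in\coh^*(B,\cD)$, homogeneous of even degree, such that $\coh^*(B_F,F)$ is finite over its subalgebra $F[\rho(z_1),\dots,\rho(z_r)]$. Let $Q\subset\coh^*(B_k,k)$ be the $k$-subalgebra generated by the images of the $z_i$.
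\begin{enumerate}
\item[(i)] For every lattice $M$, the $Q$-module $\coh^*(B_k,M_k)$ is noetherian.
\item[(ii)] If $\chara k=0$, then $B_k$ satisfies \hfg.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P\subset\coh^*(B,\cD)$ be the $\cD$-subalgebra generated by the $z_i$, and put $X=\coh^*(B,M)$. By hypothesis, $\coh^*(B_F,M_F)$ is finite over the commutative affine algebra $\rho(P)$, so it is a noetherian $P$-module. By \eqref{eq:les}, it contains $X/\pi X$ as a submodule. Thus there are finitely many homogeneous elements of $X$ generating a $P$-submodule $U$ with $X=U+\pi X$. Each $X^n$ is a finite $\cD$-module, so $X^n=U^n$ by Nakayama's lemma. Hence $X$ is finite over $P$. By \eqref{eq:flat}, $\coh^*(B_k,M_k)=X_k$ is finite over $Q$, which is commutative and affine.

(ii) Take for $M$ the image of $B$ in $B_K/\rad(B_K)$. It is finite and torsion free over $\cD$, so it is a lattice. The algebra $M_k=(B_K/\rad(B_K))\ot_Kk$ is the quotient of $B_k$ by a nilpotent ideal, and it is semisimple because the characteristic is zero. So every simple $B_k$-module is a direct summand of $M_k$, and by (i) its cohomology is noetherian over $Q$. The exact sequences
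\[
\coh^*(B_k,V')\longrightarrow\coh^*(B_k,V)\longrightarrow\coh^*(B_k,V/V')
\]
and induction on length give the same conclusion for every finite dimensional module $V$. A fortiori, $\coh^*(B_k,V)$ is noetherian over $\coh^*(B_k,k)$.
\end{proof}

A complex (Hopf) algebra $A$ is {\bf defined over} a subfield $K\subset\mathbb C$ if it has a basis for which all structure constants lie in $K$.

\begin{theorem}\label{thm:main}
Let $A$ be a finite dimensional complex Hopf algebra defined over a number field $K$. Then there are a ring $\cR=\mathcal O_K[1/d]$, with $0\ne d\in\mathcal O_K$, and a Hopf order $B\subset A$ over $\cR$ such that $B_{\mathbb C}\cong A$.

Choose any such $B$ and any maximal ideal $\fm$ of $\cR$, and let $A'=B_F$, a Hopf algebra over the finite field $F=\cR/\fm$. If $A'$ satisfies \hfg\ and
\begin{equation}\label{eq:oneTor}
\Tor_1^{\cR}(\coh^{N+1}(B,\cR),F)=0
\end{equation}
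for one parameter degree $N$ of $\coh^*(A',F)$, then $A$ satisfies \hfg. In particular, under \eqref{eq:NWW}, condition \hfg\ passes from $A'$ to $A$.
\end{theorem}

\begin{proof}
Take a basis of $A$ with structure constants in $K$, let $d$ be a common denominator of these constants, and let $B$ be the $\cR$-span of the basis. This proves the first statement.

The ring $\cR$ is a Dedekind domain with finite residue fields, so $\cD=\cR_{\fm}\subset\mathbb C$ is a discrete valuation ring with residue field $F$. Since Tor and cohomology commute with localization, \eqref{eq:oneTor} says that $\pi$ acts injectively on $\coh^{N+1}(B_{\cD},\cD)$. By \eqref{eq:les}, a basis of $\coh^N(A',F)$ therefore lifts to classes $z_1,\dots,z_r\in\coh^N(B_{\cD},\cD)$. Now apply Lemma~\ref{lem:key}(ii) to $B_{\cD}$ with $k=\mathbb C$.

The last statement follows because the noetherian ring $\coh^*(A',F)$ has a parameter degree.
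\end{proof}

The coproduct was used only through graded commutativity, so the proof also applies to Hochschild cohomology.

\begin{theorem}\label{thm:HH}
Let $A$ be a finite dimensional complex algebra defined over a number field $K$. Then $A\cong B_{\mathbb C}$ for an order $B$ over some $\cR=\mathcal O_K[1/d]$. Choose any such $B$, and let $F=\cR/\fm$ for a maximal ideal $\fm$. If $B_F$ satisfies \fg\ and $\Tor_1^{\cR}(\HH^{N+1}(B),F)=0$ for one parameter degree $N$ of $\HH^*(B_F)$, then $A$ satisfies \fg.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:key} and Theorem~\ref{thm:main}, replace modules by bimodules, the trivial module by the regular bimodule, and $\coh^*$ by $\HH^*$. In part (ii) of the lemma, take for $M$ the image of $B^e$ in $B^e_K/\rad(B^e_K)$. All the facts of Section~\ref{sec:prelim} hold in this setting, and the proofs are otherwise unchanged.
\end{proof}

\noindent
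\underline{{\bf Applications.}} A single cohomology group has torsion at only finitely many primes. We can therefore exchange the Tor hypothesis for a bound on the degrees of generators.

\begin{corollary}\label{cor:primes}
Let $B$ be a Hopf order (resp.\ an order) over $\cR=\mathcal O_K[1/d]$, and let $e\ge1$. Suppose that for infinitely many maximal ideals $\fm$, the reduction $B_{\cR/\fm}$ satisfies \hfg\ (resp.\ \fg) and its cohomology ring (resp.\ Hochschild cohomology ring) is generated in degrees at most $e$. Then $B_{\mathbb C}$ satisfies \hfg\ (resp.\ \fg).
\end{corollary}

\begin{proof}
The integer $N=2\cdot e!$ is a parameter degree for all of these reductions. The torsion submodule of the finite $\cR$-module $\coh^{N+1}(B,\cR)$ (resp.\ $\HH^{N+1}(B)$) is annihilated by some nonzero $c\in\cR$. Only finitely many maximal ideals contain $c$. Apply Theorem~\ref{thm:main} (resp.\ Theorem~\ref{thm:HH}) to one of the given ideals that does not.
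\end{proof}

\begin{example}\label{ex:Taft}
Let $p$ be a prime, $\omega$ a primitive $p$th root of unity and $\cR=\mathbb Z[\omega]$. The Taft order $B$ is generated by $x$ and $g$ with $x^p=0$, $g^p=1$ and $gx=\omega xg$. Its reduction at $\fm=(\omega-1)$ is $\mathbb F_p[x,g]/(x^p,(g-1)^p)$. As an augmented algebra this is the group algebra of $(\mathbb Z/p)^2$, so it satisfies \hfg. By \cite[Section 5]{WW}, the cohomology $\coh^*(B,\cR)$ vanishes in odd degrees, while
\[
\coh^2(B,\cR)\cong\cR\oplus\cR/(\omega-1)\oplus\cR/(p).
\]
Thus \eqref{eq:oneTor} holds at $\fm$ and \eqref{eq:NWW} does not.
\end{example}

\begin{example}
By \cite[Theorem 5.5]{BO}, the algebra $k\langle x,y\rangle/(x^2,y^2,xy-qyx)$, with $q\in k^\times$, satisfies \fg\ exactly when $q$ is a root of unity. For $q=2$ these relations define an order over $\mathbb Z[1/2]$. All of its reductions satisfy \fg, and its complexification does not. So in the Hochschild setting, neither the Tor hypothesis of Theorem~\ref{thm:HH} nor the degree bound of Corollary~\ref{cor:primes} can be omitted. We do not know whether they can be omitted for Hopf algebras.
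\end{example}


\section{Lifting the finite generation conditions in the presence of torsion}
\label{sec:torsion}

In this section we weaken \eqref{eq:oneTor} further. To apply Lemma~\ref{lem:key} it is enough to lift powers of classes, and for this we adapt the Bockstein argument of \cite{BH,FvdK,ACFJS}. We keep the notation $\cD$, $\pi$, $F$, $K$, $k$ from the start of Section~\ref{sec:lift}, and assume that $\chara F=p>0$.

\begin{lemma}\label{lem:powers}
Let $B$ be a Hopf order over $\cD$, let $N>0$ be even, and let $s\ge0$. If $\pi^s$ annihilates the torsion submodule of $\coh^{Np^s+1}(B,\cD)$, then $x^{p^s}$ lies in the image of $\rho$ for every $x\in\coh^N(B_F,F)$. The same holds for the Hochschild cohomology ring of an order.
\end{lemma}

\begin{proof}
We claim that for each $j\ge0$ there are cochains $c$ and $e$ over $\cD$ such that the reduction $\bar c$ represents $x^{p^j}$ and $\delta c=\pi^{j+1}e$. For $j=0$, lift any cocycle representing $x$. Suppose that $c$ and $e$ are given for $j$. The cochain complex is torsion free, so $e$ is a cocycle. Since $c$ has even degree,
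\[
\delta(c^p)=\pi^{j+1}u,\qquad\text{where}\quad u=\sum_{i=0}^{p-1}c^i\,e\,c^{p-1-i}.
\]
By graded commutativity over $F$, the class of $\bar u$ is $p\,[\bar c]^{p-1}[\bar e]=0$. Thus $u=\delta b+\pi e'$ for some cochains $b$ and $e'$. Then $\delta(c^p-\pi^{j+1}b)=\pi^{j+2}e'$, which proves the claim for $j+1$.

Now take $j=s$. The class of $e$ is torsion, so $\pi^se=\delta a$ for some cochain $a$. Then $c-\pi a$ is a cocycle whose reduction represents $x^{p^s}$.
\end{proof}

\begin{theorem}\label{thm:torsion}
Let $B$ be a Hopf order over $\cD$ such that $B_F$ satisfies \hfg, and let $N$ be a parameter degree of $\coh^*(B_F,F)$. Suppose that for some $s\ge0$, the torsion submodule of $\coh^{Np^s+1}(B,\cD)$ is annihilated by $\pi^s$. Then $B_K$ satisfies \hfg, and so does $B_k$ if $\chara k=0$. The same holds for orders, with Hochschild cohomology and \fg.
\end{theorem}

In particular, the theorem applies if one power of $\pi$ annihilates all torsion in the cohomology ring.

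\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $\coh^N(B_F,F)$. The ring $\coh^*(B_F,F)$ is finite over the subalgebra generated by the $x_i^{p^s}$, and these classes lift by Lemma~\ref{lem:powers}. So Lemma~\ref{lem:key} applies, and its part (ii) gives the statement about $B_k$. Every finite dimensional $B_K$-module is of the form $M_K$, where $M$ is the lattice generated over $B$ by a $K$-basis. So part (i), with $k=K$, gives the statement about $B_K$. For Hochschild cohomology, make the replacements listed in the proof of Theorem~\ref{thm:HH}.
\end{proof}

\noindent
{\bf Filtered algebras:} Let $A$ be a finite dimensional Hopf algebra (resp.\ algebra) over $F$, with a finite filtration respected by all structure maps. The induced filtration of $C^*(A,F)$ (resp.\ $C^*(A,A)$) defines the May spectral sequence \cite{May}. We say that it \emph{collapses} if all of its differentials vanish from some page on.

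\begin{corollary}[{\cite[Theorem 4.9]{NWW}}]
Let $A$ be as above, over any field $F$ of positive characteristic. If $\gr A$ satisfies \hfg\ (resp.\ \fg) and the May spectral sequence collapses, then $A$ satisfies \hfg\ (resp.\ \fg).
\end{corollary}

\begin{proof}
Index the filtration $(A_i)$ by $\mathbb Z$ so that it is increasing. The Rees algebra $B=\bigoplus_iA_it^i$ is a (Hopf) order over $F[t]$ with $B/tB=\gr A$ and $B_{F(t)}=A\ot_FF(t)$. The Rees construction commutes with $\ot$ and $\Hom$ of finite dimensional filtered spaces. Hence the cochain complex of $B$ is the Rees module of the filtered cochain complex of $A$.

By the graded Smith normal form, this complex of graded free $F[t]$-modules is a direct sum of shifts of $F[t]$ and of complexes $F[t]\xrightarrow{\,t^j\,}F[t]$. A summand of the second kind contributes $F[t]/(t^j)$ to the cohomology, and a nonzero differential to page $j$ of the spectral sequence. So collapse means that one power of $t$ annihilates all torsion. By Theorem~\ref{thm:torsion} with $\cD=F[t]_{(t)}$, the algebra $A\ot_FF(t)$ satisfies \hfg\ (resp.\ \fg). So does $A$, by \eqref{eq:flat} and because $-\ot_FF(t)$ preserves strict inclusions of submodules.
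\end{proof}


\section{The finite generation condition with coefficients in a module algebra}
\label{sec:modalg}

In this section $k$ is an arbitrary field. The direct summand argument of Lemma~\ref{lem:key}(ii) has a variant in which the field extension is replaced by a ring of invariants. It yields the implication from \hfg\ to the condition called \textbf{(hfg*)} in \cite{NWW}.

\begin{prop}[{\cite[Lemma 3.3, (i)$\Rightarrow$(ii)]{NWW}}]
Let $A$ be a finite dimensional Hopf algebra over $k$ satisfying \hfg. Let $T$ be an affine commutative $A$-module algebra that is integral over $Z=T^A$. Then $\coh^*(A,M)$ is noetherian over $\coh^*(A,T)$ for every finite $T\#A$-module $M$.
\end{prop}

\begin{proof}
The algebra $T$ is finite over $Z$, so $Z$ is affine by the Artin--Tate lemma \cite[Proposition 7.8]{AM}. The actions of $A$ and $Z$ on $M$ commute, and $M$ is finite over $Z$. Let $Q\subset\coh^*(A,k)$ be the subalgebra generated by the classes in one parameter degree. The commutative affine algebra $Q\ot_kZ$ acts on $\coh^*(A,M)$ through $\coh^*(A,T)$. So it is enough to show that $\coh^*(A,M)$ is finite over $Q\ot_kZ$ for every finite $A\ot_kZ$-module $M$.

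Choose a finite extension $k'/k$ for which $S=A_{k'}/\rad(A_{k'})$ is a product of matrix algebras over $k'$. The module $M$ is a direct summand of $M_{k'}$. Filtering $M_{k'}$ by the powers of $\rad(A_{k'})$, we reduce to the case that $M$ is a finite $S\ot_kZ$-module. The multiplication $S\ot_{k'}S\to S$ splits as a map of $S$-bimodules. Hence $M$ is a direct summand of $S\ot_{k'}M$, where $A$ acts on the first factor and $Z$ on the second. Finally,
\[
\coh^*(A,S\ot_{k'}M)\cong\coh^*(A,S)\ot_{k'}M
\]
is a quotient of $\coh^*(A,S)\ot_kM$, which is finite over $Q\ot_kZ$ by \hfg.
\end{proof}


\end{document}
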